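\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cY}{\mathcal{Y}}
\allowdisplaybreaks

\begin{document}
\title[Large solutions without heat conduction]{Global large strong solutions to the radially symmetric full compressible Navier--Stokes equations without heat conduction in 2D discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-dimensional ideal polytropic gas which is heated by viscous dissipation and does not conduct heat. The shear viscosity is constant and the bulk viscosity is $b\rho^\beta$, as in the model of Vaigant and Kazhikhov.

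For every adiabatic exponent $\gamma>1$ and every $\beta>3\gamma$, we prove that the no-slip problem in a disc has a unique global strong solution for arbitrarily large radially symmetric data with positive density and pressure. Swirl is allowed. The density and the pressure are bounded uniformly in time, and the velocity and the pressure converge exponentially. Earlier large-data results for this model either have no viscous heating or rely on heat conduction. The proof combines the boundary representation of the effective viscous flux due to Huang, Su, Yan and Yu with a monotonicity formula and a maximum principle for the pressure.
\end{abstract}
\maketitle

\section{Introduction and main results}

A viscous ideal polytropic gas with zero heat conductivity in a disc $\Omega\subset\mathbb R^2$ obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho\bu)=0,\\
&(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+\nabla((\mu+\lambda)\dv\bu),\\
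&P_t+\bu\cdot\nabla P+\gamma P\dv\bu=(\gamma-1)Q,
\end{aligned}\right.
\end{equation}
where
\[
Q=\tfrac{\mu}{2}|\nabla\bu+\nabla\bu^{\top}|^2+\lambda(\dv\bu)^2
\]
is the viscous heating. The unknowns are the density $\rho$, the velocity $\bu$ and the pressure $P$. The last equation is the balance of the internal energy $P/(\gamma-1)$, and the temperature is proportional to $P/\rho$. We prescribe
\begin{equation}\label{IB}
(\rho,\bu,P)|_{t=0}=(\rho_0,\bu_0,P_0),\qquad \bu|_{\partial\Omega}=0,
\end{equation}
and assume
\begin{equation}\label{visc}
\mu=\text{const}>0,\qquad \lambda=b\rho^\beta,\qquad b>0,\quad\beta\ge0,\quad\gamma>1 .
\end{equation}

Do large solutions of \eqref{NS} without vacuum stay regular? In one dimension they do: see Kazhikhov and Shelukhin \cite{KS} for heat-conducting gases and Li \cite{Li} for zero conductivity. In several dimensions, with constant viscosities, local strong solutions were constructed by Cho and Kim \cite{CK}. Xin \cite{X} and Xin and Yan \cite{XY} showed that classical solutions break down for certain data containing vacuum. Huang and Xin \cite{HX}, Zhong \cite{Zh} and Fan and Jiu \cite{FJ} proved continuation criteria, which require bounds on both the density and the temperature or pressure.

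For barotropic flow, the law \eqref{visc} gives a global theory in two dimensions. Vaigant and Kazhikhov \cite{VK} obtained large strong solutions for $\beta>3$, and Huang and Li \cite{HL} for $\beta>4/3$. The range $\beta>1$ was reached by Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2}, and $\beta=1$ in \cite{FHL,LLY}. These works concern periodic, slip or Cauchy problems. Under the no-slip condition the effective viscous flux has no boundary condition. Huang, Su, Yan and Yu \cite{HSYY} overcame this for radial flows in a disc with $\beta>1$, by computing the boundary value of the flux from a weighted momentum balance. Huang and Meng \cite{HM} added swirl and the case $\beta=1$.

The theory has recently been extended to non-barotropic gases. Fan and Huang treated transported entropy, which amounts to dropping $Q$ from \eqref{NS}; see the account in \cite{LS1}. Lei and Song \cite{LS1,LS2} treated the heat-conducting system. In \cite{LS1} the conductivity is a positive power of the temperature, and every $\beta>1$ is admissible.

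These results leave open the system \eqref{NS}, which keeps the heating and has no thermal diffusion. Two difficulties are specific to it. The energy law gives no bound for $\int_0^T\|\nabla\bu\|_{L^2}^2dt$, which is the starting point of the barotropic theory. Moreover, the scaling
\begin{equation}\label{scal}
(\rho,\bu,P)(x,t)\longmapsto(\rho,\ell\bu,\ell^2P)(\ell x,\ell^2t)
\end{equation}
preserves both the equations and the energy. So energy could concentrate at a point even while the density is bounded, and the pressure equation has no smoothing to prevent this.

We settle the question for radially symmetric flows in the whole disc, centre included, when $\beta>3\gamma$. By \eqref{scal} we may take $\Omega=B_1$. Radial symmetry means
\begin{equation}\label{sym}
\rho=\rho(r,t),\qquad P=P(r,t),\qquad \bu=u(r,t)\frac{x}{r}+w(r,t)\frac{x^\perp}{r},\qquad r=|x|,
\end{equation}
where $x^\perp=(-x_2,x_1)$. Write $\dot f=f_t+\bu\cdot\nabla f$ and
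\begin{equation}\label{defs}
\sigma=\dv\bu=u_r+\frac ur,\quad \omega=\curl\bu=w_r+\frac wr,\quad \nu=2\mu+\lambda,\quad F=\nu\sigma-P .
\end{equation}
Here $F$ is the effective viscous flux. The system becomes
\begin{equation}\label{rad}
\left\{\begin{aligned}
&\dot\rho+\rho\sigma=0,\\
&\rho(\dot u-w^2/r)=F_r,\qquad \rho(\dot w+uw/r)=\mu\omega_r,\\
&\dot P+\gamma P\sigma=(\gamma-1)Q,
\end{aligned}\right.
\end{equation}
with $u=w=0$ at $r=0$ and $r=1$. Our first theorem gives global existence.

\begin{theorem}\label{T1}
Assume \eqref{visc} with
\begin{equation}\label{beta}
\gamma>1,\qquad\beta>3\gamma .
\end{equation}
Let the initial data be radially symmetric and satisfy, for some $q\in(2,\infty)$,
\begin{equation}\label{data}
\rho_0,P_0\in W^{1,q}(\Omega),\qquad \min_{\overline\Omega}\rho_0>0,\quad\min_{\overline\Omega}P_0>0,\qquad \bu_0\in H^2\cap H^1_0(\Omega).
\end{equation}
Then \eqref{NS}--\eqref{IB} has a unique global strong solution. It is radially symmetric, and for every $T<\infty$,
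\begin{equation}\label{class}
\left\{\begin{aligned}
&\rho,P\in C([0,T];W^{1,q}),\qquad \rho,P>0\ \text{ on }\overline\Omega\times[0,T],\\
&\bu\in C([0,T];H^2\cap H_0^1)\cap L^2(0,T;W^{2,q}),\\
&\dot\bu\in C([0,T];L^2)\cap L^2(0,T;H^1_0).
\end{aligned}\right.
\end{equation}
\end{theorem}

\begin{remark}
There is no smallness assumption on the data, on $\gamma-1$ or on $1/b$. To our knowledge this is the first global regularity theorem for \eqref{NS} with arbitrarily large data in a multi-dimensional domain containing the centre of symmetry. We do not claim that \eqref{beta} is sharp, and we do not treat vacuum or non-symmetric flows.
\end{remark}

\begin{remark}
Condition \eqref{beta} is used only to bound the density. For every $\beta\ge0$, and so also for constant viscosities, a symmetric solution can be continued as long as its density is bounded (Proposition \ref{cont}). Unlike the criteria for general flows in \cite{FJ,Zh}, this requires no assumption on the pressure.
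\end{remark}

The second theorem describes the solution for large times.

\begin{theorem}\label{T2}
The solution in Theorem \ref{T1} satisfies
\begin{equation}\label{unif}
\sup_{t\ge0}\big(\|\rho\|_{L^\infty}+\|P\|_{L^\infty}+\|\bu\|_{L^\infty}+\|\sqrt\rho\,\dot\bu\|_{L^2}\big)<\infty .
\end{equation}
For every $p\in[1,\infty)$ there are $C_p,\eta_p>0$ such that
\begin{equation}\label{decay}
\|P(t)-P_\infty\|_{L^p}+\|\bu(t)\|_{W^{1,p}}\le C_pe^{-\eta_pt},
\end{equation}
where
\[
P_\infty=\frac1{|\Omega|}\int_\Omega\Big(P_0+\frac{\gamma-1}2\rho_0|\bu_0|^2\Big)dx .
\]
\end{theorem}

\begin{remark}
The density need not become constant, since $\bu=0$ and $P=\text{const}$ solve \eqref{NS} for every density profile.
\end{remark}

We outline the proof. Let $R$ be an upper bound of the density and put
\[
a=1-1/\gamma .
\]
Following \cite{HSYY}, we write a transport equation for a function of size $\rho^\beta$ and represent the boundary flux in it explicitly. The remaining source term is $\int_0^1\rho u^2r^{-1}dr$. In \cite{HSYY} it is controlled by the energy dissipation. We replace that control by three estimates.
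\begin{enumerate}
\item Truncating the pressure at a moving level $k(t)\sim(T'-t)^{-1}$ gives a scale-invariant bound for a weighted dissipation (Lemma \ref{mono}).
\item Shear heating can raise the maximum of $P$. A maximum principle is restored by adding to $P$ a nonlinear mean of the pressure over the enclosed disc (Lemma \ref{press}). Together with (1), this bounds the logarithm of the higher norms by $R^{2+a\beta}\log^2R$.
\item The entropy enclosed by a material circle only increases. Hence each dyadic range of masses contributes at most $CR$ to the time integral of the source term (Lemma \ref{inert}).
\end{enumerate}
The outcome is $R^\beta\le CR^{\beta-1}+CR^{3+a\beta}\log^2R$, which bounds $R$ under \eqref{beta}.

The estimates for $F$ and $\dot\bu$ are of the kind introduced by Hoff \cite{Ho} and used in \cite{HL}. The truncation level in (1) is suggested by the usual $1/t$ lower bound for the temperature (see, e.g., \cite{LS1}), and it is used in the manner of parabolic monotonicity formulas such as Struwe's \cite{St}.

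\section{Preliminaries}

We start with local solvability.

\begin{lemma}\label{local}
Assume \eqref{visc} and \eqref{data}. Then \eqref{NS}--\eqref{IB} has a unique solution in the class \eqref{class} for some $T>0$. The time $T$ depends only on the parameters, a lower bound for $\rho_0$, and an upper bound for $\|(\rho_0,P_0)\|_{W^{1,q}}+\|\bu_0\|_{H^2}$. Radial symmetry is preserved.
\end{lemma}

\begin{proof}
We use the usual contraction in Lagrangian coordinates. Let
\[
\mathcal A=-\rho_0^{-1}\big(\mu\Delta+(\mu+\lambda(\rho_0))\nabla\dv\big)
\]
with the Dirichlet condition. This system is strongly elliptic with H\"older coefficients, so it has maximal $L^2$--$L^q$ regularity \cite{DHP}. Thus, for $T\le1$, the solution of $\bv_t+\mathcal A\bv=\mathbf f$, $\bv(0)=\bu_0$ satisfies
\[
\|\bv\|_{\mathbb E}:=\|\bv\|_{L^2W^{2,q}}+\|\bv_t\|_{L^2L^q}+\|\bv\|_{L^\infty W^{1,q}}\le C(\|\mathbf f\|_{L^2L^q}+\|\bu_0\|_{H^2}).
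\]
By interpolation, $\|\nabla\bv\|_{L^2L^\infty}\le CT^{\kappa}\|\bv\|_{\mathbb E}$ with $\kappa=\frac12-\frac1q$.

For $\bv$ in a fixed ball of $\mathbb E$, set $X(y,t)=y+\int_0^t\bv\,ds$ and $\rho=\rho_0/\det\nabla X$, and find $P$ from the third equation of \eqref{NS}, now a linear ordinary differential equation. Then $\|Q\|_{L^1W^{1,q}}=O(T^\kappa)$. Hence $\nabla X-I$, $\rho-\rho_0$ and $P-P_0$ are $O(T^\kappa)$ in $C([0,T];W^{1,q})$, and so are their Lipschitz constants with respect to $\bv$. The momentum equation reads $\bv_t+\mathcal A\bv=\mathcal N(\bv)$. Each term of $\mathcal N$ is one of the following: $\nabla^2\bv$ times a function of size $O(T^\kappa)$; $\nabla\bv$ times a function bounded in $L^\infty L^q$; or $\nabla P$ times a bounded function. So $\mathcal N$ and its Lipschitz constant are $O(T^\kappa)$ in $L^2L^q$. This gives existence and uniqueness for small $T$. Positivity follows from $\dot P\ge-\gamma P\sigma$, and symmetry from uniqueness.

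Finally, in divergence form the equation is $\rho_0\bv_t=\dv(\mathbb A\nabla\bv-\mathbb B)$ with $\mathbb A$ coercive. Here $\mathbb A_t\nabla\bv,\mathbb B_t\in L^2L^2$, and the right side belongs to $L^2$ at $t=0$. Differentiating this linear parabolic equation in time gives $\bv_t\in C([0,T];L^2)\cap L^2H^1_0$ and $\rho_0\bv_{tt}\in L^2H^{-1}$. Elliptic regularity then gives $\bv\in C([0,T];H^2)$.
\end{proof}

The last step also justifies testing the differentiated momentum equation by $\dot\bu$, as we do below.

From now on the solution is symmetric. For radial $f$ we write
\[
\int_{B_r}f=\int_0^rf(s)\,s\,ds,\qquad\int f=\int_{B_1}f,\qquad\|f\|_p=\|f\|_{L^p(\Omega)} .
\]
A \emph{path} is a solution of $r'(t)=u(r(t),t)$ with $0<r(0)<1$. Along a path,
\begin{equation}\label{transp}
\frac d{dt}\int_{B_{r(t)}}f=\int_{B_{r(t)}}(\dot f+f\sigma),
\end{equation}
and the same holds for $r\equiv1$.

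In polar coordinates,
\begin{equation}\label{Q}
\begin{aligned}
Q&=\lambda\sigma^2+2\mu\Big(u_r^2+\frac{u^2}{r^2}\Big)+Q_w\\
&=\nu\sigma^2-4\mu\frac{uu_r}r+Q_w,\qquad Q_w=\mu\Big(w_r-\frac wr\Big)^2 .
\end{aligned}
\end{equation}
Also $ru=\int_{B_r}\sigma$, $rw=\int_{B_r}\omega$ and $\int_{B_r}uu_r/r=u^2/2$. Consequently
\begin{equation}\label{Qf}
Q\ge\tfrac12\nu\sigma^2\ge\mu\sigma^2,\qquad 4\mu\Big|\frac{uu_r}r\Big|\le Q,\qquad Q_w\le4\mu\|\omega\|_\infty^2,
\end{equation}
\begin{equation}\label{grad}
\|\nabla\bu\|_\infty\le C(\|\sigma\|_\infty+\|\omega\|_\infty),
\end{equation}
\begin{equation}\label{D}
D:=\int Q=\int(\nu\sigma^2+\mu\omega^2)\ge\mu\int|\nabla\bu|^2 .
\end{equation}
The momentum equation is $\rho\dot\bu=\nabla F+\mu\nabla^\perp\omega$. As observed in \cite{HM}, the two terms on the right are pointwise orthogonal, so
\begin{equation}\label{orth}
F_r^2+\mu^2\omega_r^2=\rho^2|\dot\bu|^2 .
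\end{equation}

The next lemma contains two radial inequalities. The first is used in \cite{HSYY,HM}, and the second is of Brezis--Gallouet type \cite{BG}.

\begin{lemma}\label{ineq}
If $\bv\in H_0^1$ is a symmetric vector field, then
\begin{equation}\label{sup}
\|\bv\|_\infty^2\le\int|\nabla\bv|^2=\int\big((\dv\bv)^2+(\curl\bv)^2\big).
\end{equation}
If $f$ is radial and Lipschitz, and $0<r_1\le r_2\le1$, then
\begin{equation}\label{log}
\|f\|_\infty^2\le C\Big(r_2^{-2}\int f^2+\Big(1+\log\frac{r_2}{r_1}\Big)\int f_r^2+r_1^2\|f_r\|_\infty^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each polar component $v$ of $\bv$ satisfies $v(r)^2=2\int_{B_r}vv_r/r\le\int(v_r^2+v^2/r^2)$. Summing gives \eqref{sup}.

If $r\ge r_2$, there is $r'\in[r/2,r]$ with $f(r')^2\le Cr^{-2}\int f^2$, and $|f(r)-f(r')|^2\le\log2\int f_r^2$. If $r<r_2$, then
\[
|f(r)-f(r_2)|\le\Big(\log\frac{r_2}{r_1}\int f_r^2\Big)^{1/2}+r_1\|f_r\|_\infty .
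\]
This proves \eqref{log}.
\end{proof}

We will use the following renormalized form of the pressure equation. It is immediate from \eqref{rad} and \eqref{transp}.

\begin{lemma}
Let $g\in C^1(0,\infty)$, let $k(t)>0$ be $C^1$, and put $z=P/k$. Along a path, or for $r\equiv1$,
\begin{equation}\label{ren}
\frac d{dt}\int_{B_r}g(z)=\frac{\gamma-1}k\int_{B_r}g'(z)Q-\int_{B_r}\big(\gamma zg'(z)-g(z)\big)\sigma-\frac{k'}k\int_{B_r}zg'(z).
\end{equation}
In particular,
\begin{equation}\label{ent}
\frac d{dt}\int_{B_r}P^{1/\gamma}=a\int_{B_r}P^{-a}Q .
\end{equation}
\end{lemma}

\section{A priori estimates (I): upper bound of the pressure}

Let $(\rho,\bu,P)$ be a symmetric solution in the class \eqref{class} on $[0,T]$. In this section $\beta\ge0$ is arbitrary. Let $R\ge2$ be any number such that $\rho\le R$ on $\Omega\times[0,T]$, and set
\[
\Lambda=R^{\max\{\beta,3\}},\qquad \Gamma(t)=\|F\|_\infty+\|\omega\|_\infty .
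\]
Thus $2\mu\le\nu\le C\Lambda$ and $\Gamma\in L^2(0,T)$. In this section and the next, the positive constants $c,C,c_i,C_i$ depend only on the parameters and the initial data. \emph{They do not depend on $T$ or $R$.}

Mass is conserved. Testing the momentum equation by $\bu$ and using \eqref{D} gives conservation of energy:
\begin{equation}\label{E}
\int\Big(\frac12\rho|\bu|^2+\frac P{\gamma-1}\Big)=E_0 .
\end{equation}
Since $(P\rho^{-\gamma})^{\displaystyle\cdot}=(\gamma-1)\rho^{-\gamma}Q\ge0$, we also have
\begin{equation}\label{minent}
P\ge c\rho^\gamma .
\end{equation}

The function $\varphi(z)=z(1+z)^{-a}$ is used in the next two lemmas. It satisfies $0\le\varphi\le\min\{z,z^{1/\gamma}\}$ and
\begin{equation}\label{phi}
\varphi'=\frac{1+z/\gamma}{(1+z)^{1+a}},\qquad \gamma z\varphi'-\varphi=\frac{(\gamma-1)z}{(1+z)^{1+a}},\qquad \varphi-z\varphi'=\frac{az^2}{(1+z)^{1+a}} .
\end{equation}

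\begin{lemma}[Monotonicity formula]\label{mono}
Let $0<T_1\le T$, $T'>T_1$ and $k(t)=\dfrac{2\mu}{\gamma^2(T'-t)}$. Then
\[
\int_0^{T_1}\int\Big(1+\frac Pk\Big)^{-a}Q\,dt\le2\gamma E_0 .
\]
\end{lemma}

\begin{proof}
Put $z=P/k$. By \eqref{ren} and \eqref{phi},
\[
\frac d{dt}\Big(k\int\varphi(z)\Big)\ge a\int\frac{Q}{(1+z)^a}-(\gamma-1)\int\frac{kz|\sigma|}{(1+z)^{1+a}}+ak'\int\frac{z^2}{(1+z)^{1+a}} .
\]
Young's inequality and \eqref{Qf} give
\[
\frac{kz|\sigma|}{(1+z)^{1+a}}\le\frac1{2\gamma}\frac Q{(1+z)^a}+\frac{\gamma k^2}{2\mu}\frac{z^2}{(1+z)^{1+a}} .
\]
Since $ak'=\gamma(\gamma-1)k^2/(2\mu)$, we obtain
\[
\frac d{dt}\Big(k\int\varphi(z)\Big)\ge\frac a2\int(1+z)^{-a}Q .
\]
It remains to integrate and use $0\le k\int\varphi(z)\le\int P\le(\gamma-1)E_0$.
\end{proof}

The next lemma shows that the pressure can grow substantially only through $F$ and $\omega$.

\begin{lemma}[Maximum principle]\label{press}
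There are $c_0,C_0>0$ such that the solution of
\begin{equation}\label{L}
L'+\frac{c_0}\Lambda L^2=C_0\Gamma^2,\qquad L(0)=C_0\|P_0\|_\infty,
\end{equation}
satisfies $P(\cdot,t)\le L(t)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix a path $r=r(t)$. All integrals in this proof are over $B_{r(t)}$.

\emph{Step 1. The pressure along the path.} By \eqref{Q} and $P=\nu\sigma-F$,
\[
\dot P=\gamma F\sigma-\nu\sigma^2-4\mu(\gamma-1)\frac ur\Big(\sigma-\frac ur\Big)+(\gamma-1)Q_w .
\]
We also have
\begin{equation}\label{damp}
\nu\sigma^2=\frac{(F+P)^2}\nu\ge\frac{P^2}{2\nu}-\frac{F^2}\nu\ge\frac c\Lambda P^2-C\Gamma^2 .
\end{equation}
Young's inequality and \eqref{Qf} therefore give
\begin{equation}\label{Pdot}
\dot P+\frac c\Lambda P^2\le C\Gamma^2+C\frac{u^2}{r^2}.
\end{equation}
We now construct a quantity whose decrease absorbs the last term.

\emph{Step 2. A mean of the enclosed pressure.} Set
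\[
g(z)=z-\varphi(z)-3\gamma z^{1/\gamma},\qquad\chi(z)=1-(1+z)^{-1-a} .
\]
By \eqref{phi},
\begin{equation}\label{g}
\begin{gathered}
\gamma zg'-g=(\gamma-1)z\chi,\qquad g'\le\chi-3z^{-a},\\
0\le\chi\le\min\{1,2z\},\qquad 1-\chi\le z^{-a}.
\end{gathered}
\end{equation}
The function $z^{-1/\gamma}g(z)=z^a(1-(1+z)^{-a})-3\gamma$ has positive derivative and increases from $-3\gamma$ to $\infty$. Hence there is a unique $\psi(t)>0$ such that
\begin{equation}\label{psi}
\int g(z)=0,\qquad z=P/\psi .
\end{equation}
By the implicit function theorem $\psi$ is $C^1$. Since $g<0$ on $(0,1]$, we have $\psi(0)\le\|P_0\|_\infty$.

From \eqref{psi} and $0\le\varphi\le z^{1/\gamma}$,
\[
3\gamma\int z^{1/\gamma}\le\int z\le(3\gamma+1)\int z^{1/\gamma}.
\]
Both $z(1-\chi)$ and $z\mathbf 1_{\{z<1\}}$ are at most $z^{1/\gamma}$. Using the first inequality for these functions, and H\"older's inequality in the second, we find
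\begin{equation}\label{norm}
\frac23\int z\le\int z\chi\le\int z,\qquad\int z\mathbf 1_{\{z\ge1\}}\ge\frac23\int z,\qquad\int z\le Cr^2 .
\end{equation}

\emph{Step 3. Evolution of $\psi$.} By \eqref{psi} and \eqref{g}, $\int zg'=a\int z\chi$. So \eqref{ren} with $k=\psi$ yields
\begin{equation}\label{psid}
\frac{\psi'}\gamma\int z\chi=\int(g'Q-\chi P\sigma)\le\int\chi(Q-P\sigma)-3\int z^{-a}Q .
\end{equation}
By \eqref{Q},
\[
\int\chi(Q-P\sigma)=\int\chi F\sigma+\int\chi Q_w-2\mu\,u(r,t)^2+4\mu\int(1-\chi)\frac{uu_r}r .
\]
We estimate the integrands by \eqref{Qf} and \eqref{g}, noting that $\chi^2z^a\le4z$:
\[
\chi F\sigma\le z^{-a}Q+Cz\Gamma^2,\qquad\chi Q_w\le Cz\Gamma^2,\qquad4\mu(1-\chi)\frac{uu_r}r\le z^{-a}Q .
\]
Thus the right side of \eqref{psid} is at most $C\Gamma^2\int z-2\mu u^2-\int z^{-a}Q$. On $\{z\ge1\}$ we have $z^{-a}\le z\le z^{2-a}$. Therefore \eqref{Qf}, \eqref{damp} and \eqref{norm} give
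\[
\int z^{-a}Q\ge\Big(\frac c\Lambda\psi^2-C\Gamma^2\Big)\int z .
\]
Dividing \eqref{psid} by $\int z\chi$ and using \eqref{norm} again, we obtain
\begin{equation}\label{psif}
\psi'+\frac c\Lambda\psi^2+c\frac{u^2}{r^2}\le C\Gamma^2 .
\end{equation}

By \eqref{Pdot} and \eqref{psif}, for a large constant $B$ the function $H(t)=P(r(t),t)+B\psi(t)$ satisfies
\[
H'+\frac{c_0}\Lambda H^2\le C_0\Gamma^2,\qquad H(0)\le C_0\|P_0\|_\infty .
\]
The constants do not depend on the path. Comparison with \eqref{L} finishes the proof.
\end{proof}

To estimate $\Gamma$ we use
\[
A_1=\int\Big(\frac{F^2}\nu+\mu\omega^2\Big),\quad A_2=\int\rho|\dot\bu|^2,\quad A_3=\int\big(\nu(\dv\dot\bu)^2+\mu(\curl\dot\bu)^2\big).
\]

\begin{lemma}\label{flux}
We have
\begin{gather}
D\le C(A_1+L),\qquad A_1^2\le C(A_2+\Gamma^2),\qquad A_2^2\le A_1A_3,\label{alg}\\
A_1'+2A_2\le C\Gamma D^{1/2}(A_1+L)^{1/2},\label{A1}\\
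A_2'+A_3\le C\Lambda D(\Gamma^2+A_2+L^2).\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from $\nu\sigma^2\le2(F^2+P^2)/\nu$ and $\int P^2\le CL$. Testing the momentum equation by $\bu$ and by $\dot\bu$ gives
\begin{equation}\label{test}
\int(F\sigma+\mu\omega^2)=-\int\rho\dot\bu\cdot\bu,\qquad A_2=-\int(F\dv\dot\bu+\mu\omega\curl\dot\bu).
\end{equation}
Since $F^2/\nu=F\sigma-FP/\nu$, the first identity and \eqref{E} give $A_1\le C(A_2^{1/2}+\Gamma)$. The second gives $A_2^2\le A_1A_3$. This proves \eqref{alg}.

Next, $\dot\sigma=\dv\dot\bu-\operatorname{tr}((\nabla\bu)^2)$ and $\dot\nu=-\beta\lambda\sigma$. Using also $P=\nu\sigma-F$ in the equation for $\dot P$, we get
\begin{equation}\label{Fdot}
\dot F=\nu\dv\dot\bu+\mathcal R,\qquad|\mathcal R|\le C\nu|\nabla\bu|^2+C|F||\sigma|,\qquad\dot\omega=\curl\dot\bu-\sigma\omega .
\end{equation}
By \eqref{transp}, \eqref{test} and \eqref{Fdot},
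\[
A_1'+2A_2=\int\Big(\frac{2F\mathcal R}\nu+\Big(1+\frac{\beta\lambda}\nu\Big)\frac{F^2\sigma}\nu-\mu\omega^2\sigma\Big)\le C\Gamma\big(D+D^{1/2}A_1^{1/2}\big).
\]
Together with \eqref{alg} this gives \eqref{A1}.

The material derivative of the momentum equation is
\[
\rho\ddot\bu=\nabla\dot F+\mu\nabla^\perp\dot\omega+\mathbf h,\qquad|\mathbf h|\le C\rho|\nabla\bu||\dot\bu|,
\]
where we used \eqref{orth} to bound $\mathbf h$. Testing by $\dot\bu$ and using \eqref{sup},
\[
\frac12A_2'+A_3\le CA_3^{1/2}\Big(\int\Big(\frac{\mathcal R^2}\nu+\sigma^2\omega^2\Big)+RDA_2\Big)^{1/2}.
\]
By \eqref{grad} and Lemma \ref{press},
\begin{equation}\label{lip}
\|\nabla\bu\|_\infty\le C(\Gamma+L).
\end{equation}
So the last integral is at most $C\Lambda(\Gamma^2+L^2)D$, and \eqref{A2} follows.
\end{proof}

We can now bound all these quantities in terms of $R$ alone.

\begin{proposition}\label{main}
There is a constant $R_0\ge2$, independent of $T$, with the following property. If $R\ge R_0$, there is $\cY\ge e$ such that
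\begin{equation}\label{logY}
\log\cY\le CR^2(\log R)^2\Lambda^a
\end{equation}
and, for $0\le t_1<t_2\le T$,
\begin{gather}
\sup_{[0,T]}\Big(\|P\|_\infty+L+A_1+D+(A_2/\Lambda)^{1/2}\Big)\le C\cY,\label{bd1}\\
\int_{t_1}^{t_2}\big(\Gamma^2+\|\nabla\bu\|_\infty^2\big)dt\le C\cY^2(1+t_2-t_1).\label{bd2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. A differential inequality.} For a number $M$ with $1\le M^2\le\Lambda$, chosen below, set
\[
Z=L+MA_1,\qquad Y=(Z^2+A_2/\Lambda)^{1/2}.
\]
The constants in this step do not depend on $M$. By \eqref{alg},
\[
Z^2/\Lambda\le2L^2/\Lambda+C(A_2+\Gamma^2).
\]
Hence \eqref{L}, \eqref{A1} and Young's inequality give
\[
Z'+2MA_2+\frac c\Lambda Z^2\le C(\Gamma^2+A_2)+CM^2DZ .
\]
Since $D\le CZ$, \eqref{A2} gives
\[
\frac1\Lambda(A_2'+A_3)\le CZ(\Gamma^2+A_2)+CDZ^2 .
\]
Moreover $Y^4\le2Z^4+2A_1A_3\le2Y(Z^3+A_3)$. Multiplying the first differential inequality by $2Z$ and adding the second, we obtain
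\begin{equation}\label{Y1}
(Y^2)'+4MZA_2+\frac{c_1}\Lambda(Y^3+A_3)\le C_1Z(\Gamma^2+A_2)+C_1M^2DY^2 .
\end{equation}

By \eqref{orth} and \eqref{sup}, each of $f=F$ and $f=\omega$ satisfies
\[
\int f^2\le C\Lambda Y,\qquad\int f_r^2\le CRA_2,\qquad\|f_r\|_\infty^2\le C\Lambda A_3 .
\]
Let $0<\delta<1$ and $Y_*=\Lambda^2/\delta$. At times when $Y\ge Y_*$, apply \eqref{log} with $r_2^2=\Lambda^2/(\delta Y)$ and $r_1^2=\delta/(\Lambda^2Y)$. Since $Z\le Y$, this gives
\[
Z\Gamma^2\le\frac{C_2\delta}\Lambda(Y^3+A_3)+C_2R\log\Big(\frac{\Lambda^2}\delta\Big)ZA_2 .
\]
Fix $\delta$ so that $C_1C_2\delta\le c_1/2$. Then take $M=C_3R\log R$, with $C_3$ so large that $4MZA_2$ absorbs all multiples of $ZA_2$ on the right of \eqref{Y1}. Finally choose $R_0$ so that $M^2\le\Lambda$ and $Y(0)<Y_*$ for $R\ge R_0$. This is possible because $\Lambda\ge R^3$ and $Y(0)\le CM$. We arrive at
\begin{equation}\label{Y2}
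(\log Y)'+\frac c\Lambda Y\le CM^2D\qquad\text{a.e. on }\{Y\ge Y_*\}.
\end{equation}

\emph{Step 2. Use of the monotonicity formula.} Let $\cY=\max\{Y_*,\max_{[0,T]}Y\}$. If $\cY=Y_*$, then \eqref{logY} is clear. Otherwise choose $T_1$ with $Y(T_1)=\cY$, and let $t_0<T_1$ be the last time before $T_1$ at which $Y=Y_*$. Put
\[
T'=T_1+\cY^{-1},\qquad\tau=T'-t,\qquad y=\tau Y .
\]
With $k$ as in Lemma \ref{mono}, let $\mathcal D=\int(1+P/k)^{-a}Q$. Since $P\le Y$, we have $D\le C(1+y)^a\mathcal D$. On $[t_0,T_1]$, \eqref{Y2} becomes
\[
(\log y)'+\frac{1+cy/\Lambda}\tau\le CM^2(1+y)^a\mathcal D .
\]
Because $a<1$, considering $y\le\Lambda$ and $y\ge\Lambda$ separately shows that
\[
\frac{1+cy/\Lambda}{(1+y)^a}\ge c_2\Lambda^{-a}\qquad\text{for all }y>0 .
\]
Define $\Psi(y)=\int_1^ys^{-1}(1+s)^{-a}ds$. Then
\[
\frac d{dt}\Psi(y)+\frac{c_2}{\Lambda^a\tau}\le CM^2\mathcal D .
\]
Write $\tau_0=\tau(t_0)$ and $y_0=y(t_0)=\tau_0Y_*$. Since $y(T_1)=1$, integration and Lemma \ref{mono} give
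\[
c_2\Lambda^{-a}\log(\tau_0\cY)-\Psi(y_0)\le CM^2 .
\]
Now $\Psi\le1/a$, so $\log(\tau_0\cY)\le CM^2\Lambda^a$. Also $\tau_0\cY\ge1$, and $-\Psi(y_0)\ge\frac12\log(1/y_0)$ if $y_0<1$. So $\log(1/y_0)\le CM^2$. The identity $\cY=Y_*(\tau_0\cY)/y_0$ proves \eqref{logY}.

Estimate \eqref{bd1} follows from $Y\le\cY$ and \eqref{alg}. Integrating \eqref{L} over $[t_1,t_2]$ and using \eqref{lip} gives \eqref{bd2}.
\end{proof}

\section{A priori estimates (II): upper bound of the density}

In this section we assume \eqref{beta}, so that $\Lambda=R^\beta$. We take $R\ge R_0$ and $\cY$ as in Proposition \ref{main}. Define
\[
\theta(\rho)=2\mu\log\rho+\frac b\beta\rho^\beta,\qquad\xi(r,t)=-\int_r^1\rho u\,ds .
\]
The function $\theta$ goes back to \cite{VK}. The following identities are those of \cite{HSYY}, with the swirl terms of \cite{HM}. They do not involve the pressure law.

\begin{lemma}\label{FR}
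We have
\begin{equation}\label{key}
(\theta+\xi)^{\displaystyle\cdot}+P+F(1,t)=\int_r^1\frac{\rho(u^2-w^2)}s\,ds
\end{equation}
and
\begin{equation}\label{wall}
F(1,t)=\frac d{dt}\int\Big(\rho ur-\frac{2\lambda}{\beta-1}\Big)-\int(\rho|\bu|^2+2P).
\end{equation}
Consequently, for $0\le t_1<t_2\le T$,
\begin{equation}\label{wall2}
\Big|\int_{t_1}^{t_2}F(1,t)\,dt\Big|\le CR^{\beta-1}+C(t_2-t_1).
\end{equation}
\end{lemma}

\begin{proof}
The mass equation gives $\dot\theta=-\nu\sigma=-F-P$. Integrating the radial momentum equation
\[
(\rho u)_t+(\rho u^2)_r+\frac{\rho(u^2-w^2)}r=F_r
\]
over $(r,1)$ gives $\dot\xi=F-F(1,t)+\int_r^1\rho(u^2-w^2)s^{-1}ds$. Adding the two proves \eqref{key}.

Multiplying the same equation by $r^2$ and integrating over $(0,1)$ gives
\[
\frac d{dt}\int\rho ur-\int\rho|\bu|^2=F(1,t)-2\int F .
\]
Here $\int F=\int\lambda\sigma-\int P$, and $\frac d{dt}\int\lambda=(1-\beta)\int\lambda\sigma$. This proves \eqref{wall}. Finally, \eqref{wall2} follows from \eqref{E} and $\int\lambda\le bR^{\beta-1}\int\rho$.
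\end{proof}

The right side of \eqref{key} is controlled by the entropy.

\begin{lemma}\label{inert}
Along the path starting at $y\in(0,1)$,
\begin{equation}\label{path}
\int_0^T\frac{u^2}{r^2}\,dt\le\frac{CR}{y^2}.
\end{equation}
Moreover, for $0\le t_1<t_2\le T$,
\begin{equation}\label{K}
\sup_{[0,T]}\|\xi\|_\infty\le CR\log\cY,\qquad\int_{t_1}^{t_2}\int\frac{\rho u^2}{r^2}\,dt\le CR\log\cY+C(t_2-t_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(t)=\int_{B_{r(t)}}P^{1/\gamma}$. By \eqref{ent}, $S$ is nondecreasing. The Cauchy--Schwarz and H\"older inequalities, with \eqref{Qf} and \eqref{E}, give
\[
(ru)^2=\Big(\int_{B_r}\sigma\Big)^2\le\int_{B_r}P^{-a}\sigma^2\int_{B_r}P^a\le CS'r^{2-2a}.
\]
H\"older's inequality also gives $S\le Cr^{2a}$. Conservation of the enclosed mass gives $y^2\le CRr^2$. Hence
\[
\frac{u^2}{r^2}\le\frac{CS'}{r^{2+2a}}\le\frac{CS'}{\big(S+(y^2/R)^a\big)^{1+1/a}} .
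\]
Integrating in time proves \eqref{path}.

In Lagrangian coordinates $\rho\,r\,dr=\rho_0(y)\,y\,dy$. We use \eqref{path} for $y>1/\cY$ and \eqref{bd2} for $y\le1/\cY$, and obtain
\[
\int_{t_1}^{t_2}\int\frac{\rho u^2}{r^2}\,dt\le CR\int_{1/\cY}^1\frac{dy}y+C\cY^2(1+t_2-t_1)\int_0^{1/\cY}y\,dy .
\]
This is the second estimate in \eqref{K}. For the first, $\|u\|_\infty^2\le CD\le C\cY$, so
\[
|\xi|\le\frac{R\|u\|_\infty}\cY+\Big(\int\rho u^2\Big)^{1/2}\Big(\int_{1/\cY}^1\frac{R\,ds}s\Big)^{1/2}\le CR\log\cY .\qedhere
\]
\end{proof}

\begin{proposition}\label{dens}
Under \eqref{beta} there is a constant $C$, independent of $T$, such that $\rho\le C$ on $\Omega\times[0,T]$.
\end{proposition}

\begin{proof}
We take $R=\max\{R_0,\sup_{\Omega\times[0,T]}\rho\}$ and argue as in Zlotnik's lemma \cite{Zl}. Let $\rho_*>1+\|\rho_0\|_\infty$ be a constant to be fixed. Suppose that $\rho(t_2)>\rho_*$ on some path, and let $t_1<t_2$ be the last earlier time at which $\rho=\rho_*$ on that path. By \eqref{minent}, $P\ge c\rho_*^\gamma$ there for $t_1\le t\le t_2$.

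Integrate \eqref{key} along the path and discard the swirl term, which has a favourable sign. By \eqref{wall2} and \eqref{K},
\[
\theta(\rho(t_2))\le\theta(\rho_*)+CR^{\beta-1}+CR\log\cY+(C-c\rho_*^\gamma)(t_2-t_1).
\]
Fix $\rho_*$ so large that the last term is nonpositive. Taking the supremum over paths and times, and using \eqref{logY}, we find that either $R\le\max\{R_0,\rho_*\}$ or
\[
R^\beta\le CR^{\beta-1}+CR^{3+a\beta}(\log R)^2 .
\]
Since $\beta-a\beta=\beta/\gamma>3$, this implies $R\le C$.
\end{proof}

\section{A priori estimates (III): higher order estimates}

Here $\beta\ge0$ is again arbitrary.

\begin{proposition}\label{cont}
Assume \eqref{visc} and \eqref{data}, with symmetric data. Let $T^*$ be the maximal existence time of the solution. If $T^*<\infty$, then $\rho$ is unbounded on $\Omega\times[0,T^*)$.
\end{proposition}

\begin{proof}
Suppose that $T^*<\infty$ and $\rho\le R$ on $\Omega\times[0,T^*)$, with $R\ge R_0$. In this proof constants may depend on $R$, $T^*$ and $q$. Put $N=1+\|\nabla\bu\|_\infty$. Proposition \ref{main} and \eqref{A2} give
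\begin{equation}\label{low}
\sup_{t<T^*}\big(\|P\|_\infty+A_1+A_2\big)+\int_0^{T^*}(N^2+A_3)\,dt\le C .
\end{equation}
Since $\dot\rho\ge-CN\rho$ and $\dot P\ge-CNP$, both $\rho$ and $P$ are bounded away from zero.

We have $\Delta\bu=\nabla\sigma+\nabla^\perp\omega$ with $\bu|_{\partial\Omega}=0$, and $\sigma=(F+P)/\nu$. Elliptic regularity and \eqref{orth} give, for $p=2$ and $p=q$,
\begin{equation}\label{ell}
\|\bu\|_{W^{2,p}}\le C\big(\|\rho\dot\bu\|_p+\|\nabla P\|_p+\|\sigma\nabla\rho\|_p\big).
\end{equation}
Let $W=\|\nabla\rho\|_q+\|\nabla P\|_q$. By \eqref{ell} and \eqref{sup}, $\|\nabla^2\bu\|_q\le C(A_3^{1/2}+NW)$. Differentiate the equations for $\rho$ and $P$ in $x$, and use
\[
|\nabla Q|\le CN|\nabla^2\bu|+CN^2|\nabla\rho| .
\]
This yields
\[
W'\le CN^2W+CN\|\nabla^2\bu\|_q\le CN^2W+C(N^2+A_3).
\]
By \eqref{low} and Gronwall's inequality, $W$ is bounded.

Finally, \eqref{low} and \eqref{orth} bound $F$ in $H^1$, and hence $\sigma$ in $L^{2q/(q-2)}$. So \eqref{ell} with $p=2$ bounds $\|\bu\|_{H^2}$ on $[0,T^*)$. Lemma \ref{local} then extends the solution beyond $T^*$, a contradiction.
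\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{local} gives a unique maximal solution, and it is symmetric. Its density is bounded by Proposition \ref{dens}. So $T^*=\infty$ by Proposition \ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The constants in Propositions \ref{main} and \ref{dens} do not depend on $T$. Hence $\rho$, $P$, $A_1$, $A_2$ and $D$ are bounded on $[0,\infty)$. With \eqref{sup} this proves \eqref{unif}.

Consider the relative entropy
\[
\mathcal H=\int\Big(\frac12\rho|\bu|^2+\frac{P-\gamma P_\infty^aP^{1/\gamma}+(\gamma-1)P_\infty}{\gamma-1}\Big).
\]
Since $P$ is bounded, $\mathcal H$ is comparable to $\int(\rho|\bu|^2+(P-P_\infty)^2)$. By \eqref{E} and \eqref{ent},
\begin{equation}\label{H}
\mathcal H'=-P_\infty^a\int P^{-a}Q\le-cD .
\end{equation}
Let $\bar P=2\int P$ be the mean pressure. By \eqref{E}, $P_\infty-\bar P=(\gamma-1)\int\rho|\bu|^2\le CD$. As $D$ is bounded,
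\begin{equation}\label{H2}
\mathcal H\le CD+C\int(P-\bar P)^2 .
\end{equation}

We use the radial Bogovskii multiplier $\phi=r^{-1}\int_{B_r}(P-\bar P)$. It vanishes at $r=1$ and satisfies $|\phi|\le Cr$ and $|\phi|\le C\mathcal H^{1/2}$. Testing the radial momentum equation by $\phi$ gives
\[
\frac d{dt}\int\rho u\phi=\int(P-\bar P)^2-\int\nu\sigma(P-\bar P)+\int\rho\Big(u\dot\phi+\frac{w^2\phi}r\Big).
\]
By \eqref{transp},
\[
r\dot\phi+u\phi=(\gamma-1)\int_{B_r}(Q-P\sigma)-\tfrac12\bar P'r^2-\bar Pru .
\]
Since $|\bar P'|+\|\bu\|_\infty\le CD^{1/2}$, we get $|\dot\phi|\le C(D/r+D^{1/2})$. Therefore
\[
\frac d{dt}\int\rho u\phi\ge\frac12\int(P-\bar P)^2-CD .
\]
For small $\varepsilon>0$, the function $\mathcal H_\varepsilon=\mathcal H-\varepsilon\int\rho u\phi$ is comparable to $\mathcal H$. By \eqref{H} and \eqref{H2} it satisfies $\mathcal H_\varepsilon'\le-c\mathcal H_\varepsilon$. Thus $\mathcal H$ decays exponentially. So does $D$, because \eqref{test} gives
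\[
D=-\int\rho\dot\bu\cdot\bu+\int(P-P_\infty)\sigma\le C\mathcal H^{1/2}.
\]
This proves \eqref{decay} for $p\le2$.

Finally, $F$ and $\omega$ are bounded in $H^1$ and $P$ is bounded in $L^\infty$, uniformly in time. Hence $\sigma$ and $\omega$ are bounded in every $L^p$ with $p<\infty$, and so is $\nabla\bu$ by the Calder\'on--Zygmund inequality. Interpolation gives \eqref{decay} for $p>2$.
\end{proof}

\end{document}
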